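# Placement of time delays sets sharp limits on synchronization of coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillator networks with the same distribution of time delays can synchronize at very different couplings, depending on which links carry which delays. This has been shown for particular architectures. We determine how large the effect can be over all architectures, for the Kuramoto model with Lorentzian frequencies in the mean-field limit. If the delays are symmetric and every oscillator receives the same distribution, the attainable critical couplings fill an interval that we compute exactly for any delay distribution. Random placement gives its upper end, and two populations suffice to reach its lower end. For broadly distributed delays, the lowest critical coupling tends to π/2 times the delay-free value in this class, to √2 times that value over all symmetric placements, and to the value itself over directed placements. These constants are also sharp for the nonlinear dynamics: below them incoherence attracts every solution, and above them explicit placements have stable coherent states.

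## I. Introduction

Signals between brain regions travel for times comparable to the periods of the rhythms they carry. A link can therefore attract or repel the phases at its ends, according to its delay. A histogram of delays tells how many links of each kind exist, but not whether they can act together.

For the Kuramoto model, the onset of synchronization is known for a single delay [1] and for delays assigned at random [2]. Distance-dependent delays produce waves and other patterns [3,4]. Petkoski et al. [5] isolated the role of spatial structure by placing the same two delays on a network in three ways: at random, and in two architectures of two populations, called models A and B. They obtained three different stability boundaries and found anti-phase clusters.

Later work treats a prescribed network through the spectrum of its coupling kernel, without delays [6], or through a matrix that combines weights and phase lags [7,8]. Recent studies analyse locked states with many, possibly plastic, delays [9], and optimize the weights numerically at a common delay [10]. To our knowledge, none of these determines which thresholds are compatible with a given delay distribution. The closest mathematical problem is to rearrange the entries of a nonnegative matrix so as to maximize its spectral radius [11]. Here the entries are complex and depend on the unknown onset frequency.

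In this paper we replace the three architectures of Ref. [5] by all architectures, and the two delays by an arbitrary distribution. The main results are the exact range of thresholds, Eq. (9), the optimal constants for broad distributions, Eq. (13), and their nonlinear counterpart in Sec. III E.

## II. Model

We consider

$$\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin[\theta_j(t-\tau_{ij})-\theta_i(t)],\tag{1}$$

with Lorentzian natural frequencies of centre $\mu>0$ and half-width $\gamma>0$. Without delays the critical coupling is $K_0=2\gamma$. The distribution $h$ of the delays over all links is a fixed probability measure on $[0,\tau_{\max}]$.

A *placement* of $h$ divides the oscillators into any number $M$ of populations, with fractions $n_a>0$. Links from population $b$ to population $a$ draw their delays from a probability measure $h_{ab}$, independently of the frequencies, and

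$$\sum_{a,b}n_an_bh_{ab}=h.\tag{2}$$

Any delay matrix between finitely many regions is a placement of its own histogram. We distinguish three nested classes.

- *Directed* placements obey only Eq. (2).
- *Symmetric* placements also obey $h_{ab}=h_{ba}$, corresponding to $\tau_{ij}=\tau_{ji}$.
- *Balanced* placements are symmetric and obey $\sum_bn_bh_{ab}=h$ for each $a$, so that all oscillators receive the same delay distribution.

The random placement, $h_{ab}=h$, is balanced. So are rings of equal populations with distance-dependent delays, and model A with equal populations, which has one delay inside the populations and the other between them. All the architectures of Ref. [5] are symmetric.

## III. Low-dimensional dynamics

For $N\to\infty$, the Ott–Antonsen reduction [12], applied as in Refs. [2,5], gives for the order parameters $|z_a|\le1$ of the populations

$$\dot z_a=(i\mu-\gamma)z_a+\frac K2\left(F_a-z_a^2F_a^*\right),\qquad F_a=\sum_bn_b\int z_b(t-\tau)\,h_{ab}(d\tau).\tag{3}$$

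All results below are statements about Eq. (3). We write $\langle u,v\rangle=\sum_an_au_a^*v_a$, with norm $\|\cdot\|$, and denote the constant vector by $\mathbf 1$. Also, $\hat h(\lambda)=\int e^{-\lambda\tau}dh$ and $x_+=\max(x,0)$.

### A. Critical couplings

Perturbations of incoherence, $z=0$, grow as $e^{\lambda t}$, where

$$\det\left[(\lambda+\gamma-i\mu)I-\tfrac K2W(\lambda)\right]=0,\qquad W_{ab}(\lambda)=n_b\hat h_{ab}(\lambda).\tag{4}$$

For $\operatorname{Re}\lambda\ge0$ we have $\|W(\lambda)\|\le1$, so roots in this half-plane satisfy $|\lambda+\gamma-i\mu|\le K/2$. There are none for $K<K_0$, and they can enter only through the imaginary axis. The critical coupling $K_c$, at which incoherence first ceases to be linearly asymptotically stable, is thus the least $K>0$ such that

$$\frac2K[\gamma+i(\beta-\mu)]\ \text{ is an eigenvalue of }W(i\beta)\text{ for some real }\beta.\tag{5}$$

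We set $K_c=\infty$ if there is no such $K$. Note that $|\beta-\mu|\le K_c/2$. For the random placement the eigenvalue is $\hat h(i\beta)$, and we call the resulting threshold $K_r$ [2].

As in Bendixson's classical bounds, we locate eigenvalues through the quadratic form. For a symmetric placement and $\|v\|=1$,

$$\langle v,W(\lambda)v\rangle=\int e^{-\lambda\tau}dH_v,\qquad H_v=\sum_{a,b}n_an_b\operatorname{Re}(v_a^*v_b)\,h_{ab}.\tag{6}$$

Symmetry makes $H_v$ a real signed measure. Its total mass is $|\langle\mathbf 1,v\rangle|^2$.

### B. In-phase and anti-phase modes of balanced networks

For a balanced placement, $W\mathbf 1=\hat h\mathbf 1$. The in-phase mode of the random network is therefore always present, and $K_c\le K_r$. Moreover $\langle\mathbf 1,Wv\rangle=\hat h\langle\mathbf 1,v\rangle$, so an eigenvector with any other eigenvalue is orthogonal to $\mathbf 1$.

For every unit vector, balance gives

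$$|H_v|\le\sum_{a,b}n_an_b\frac{|v_a|^2+|v_b|^2}{2}h_{ab}=h.\tag{7}$$

Hence $H_v=s\,h$ for a real function $s(\tau)$ with $|s|\le1$. If $v\perp\mathbf 1$, then also $\int s\,dh=0$. We call functions with these two properties admissible. By Eq. (6), every eigenvalue of $W(\lambda)$ other than $\hat h(\lambda)$ equals

$$w_s(\lambda)=\int s(\tau)e^{-\lambda\tau}dh$$

for some admissible $s$.

Conversely, given an admissible $s$, take two equal populations with

$$h_{11}=h_{22}=(1+s)h,\qquad h_{12}=h_{21}=(1-s)h.\tag{8}$$

This is a balanced placement of $h$. Its eigenvalues are $\hat h$, for the vector $(1,1)$, and $w_s$, for the anti-phase vector $(1,-1)$. Thus every characteristic root of a balanced network, however many populations it has, is also a root of a two-population network with the same $h$.

It remains to optimize over $s$. The admissible functions form a convex, weak-* compact set. Their images $w_s(i\beta)$ therefore fill a compact convex set $Z(\beta)\subset\mathbb C$ containing 0, which is a translate of a zonoid trimmed region [13]. Its support function in the direction $e^{i\alpha}$ is

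$$m(\beta,\alpha)=\max_s\int s\cos(\beta\tau+\alpha)\,dh=\min_{\kappa\in\mathbb R}\int|\cos(\beta\tau+\alpha)-\kappa|\,dh.$$

Here "$\le$" in the second equality follows from $\int s\,dh=0$ and $|s|\le1$. For equality, let $\kappa$ be a median of the cosine and put $s=\operatorname{sgn}[\cos(\beta\tau+\alpha)-\kappa]$, with a constant on the set of ties chosen to make the mean zero.

A point $\zeta$ lies in $Z(\beta)$ exactly when $\operatorname{Re}(e^{-i\alpha}\zeta)\le m(\beta,\alpha)$ for all $\alpha$. By Eq. (5), the least threshold of an anti-phase mode is therefore

$$K_*=\inf_\beta\sup_\alpha\frac{2[\gamma\cos\alpha+(\beta-\mu)\sin\alpha]_+}{m(\beta,\alpha)},$$

where $0/0$ is read as 0. If $K_*$ is finite it is attained, because $\beta$ is bounded along a minimizing sequence and the admissible set is compact.

Let $s$ attain it, and let $0<\eta\le1$. Since $w_{\eta s}=\eta w_s$, the placement (8) built from $\eta s$ has $K_c=\min(K_r,K_*/\eta)$. The choice $s=0$ gives $K_r$. We conclude that, **for every $h$, $\mu$ and $\gamma$,**

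$$\boxed{\{K_c\text{ of balanced placements of }h\}=[\min(K_*,K_r),\,K_r],}\tag{9}$$

and that two equal populations realize every value in this interval.

At the optimum, the point in Eq. (5) lies on the relative boundary of $Z(\beta)$, since otherwise $K$ could be lowered. The optimal $s$ then maximizes $\int s\cos(\beta\tau+\alpha)\,dh$ for some $\alpha$. The best design ranks the links by this cosine, puts the upper half inside the populations, and puts the lower half between them.

### C. Unbalanced networks

Without balance, Eq. (7) fails, but a quadratic bound remains. For a bounded real function $c(\tau)$ and $\|v\|=1$, the Cauchy–Schwarz and Jensen inequalities and Eq. (2) give

$$\int c\,dH_v\le\Big[\sum_{a,b}n_an_b\Big(\int c\,dh_{ab}\Big)^2\Big]^{1/2}\le\Big[\int c^2dh\Big]^{1/2}.\tag{10}$$

The mass of $H_v$ is nonnegative, so the left side does not decrease if we add the constant $(-\int c\,dh)_+$ to $c$. Take $c=\cos(\beta\tau+\alpha)$. Every eigenvalue $w$ of $W(i\beta)$ then satisfies

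$$\operatorname{Re}(e^{-i\alpha}w)\le S(\beta,\alpha),\qquad S^2=\operatorname{Var}_h(c)+\Big(\int c\,dh\Big)_+^2.$$

Hence **every symmetric placement** obeys

$$K_c\ge\inf_\beta\sup_\alpha\frac{2[\gamma\cos\alpha+(\beta-\mu)\sin\alpha]_+}{S(\beta,\alpha)}.\tag{11}$$

We next show that the quadratic bound is sharp for broad distributions.

### D. Broadly distributed delays

Let $h$ have a density $h(\tau)$, extended by zero, with total variation $B$. Put

$$\varepsilon=\pi B/\mu.$$

For a unimodal density, $\varepsilon=T\max h$, where $T=2\pi/\mu$. Thus $\varepsilon$ is small when the delays are spread over many periods. We assume $\varepsilon<1$ and $\mu\ge\pi\gamma$, and assign to the three classes the constants

$$\rho=1\ \text{(directed)},\qquad \rho=1/\sqrt2\ \text{(symmetric)},\qquad\rho=2/\pi\ \text{(balanced)}.$$

For $\beta>0$, the phase $\beta\tau$ modulo $2\pi$ has density

$$f_\beta(\phi)=\frac{2\pi}{\beta}\sum_kh\Big(\frac{\phi+2\pi k}{\beta}\Big)$$

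relative to $d\phi/2\pi$. This is a Riemann sum for $\int h\,d\tau=1$. Integration by parts against a sawtooth of amplitude $1/2$ gives $|f_\beta-1|\le\pi B/\beta$.

If $\psi$ is $2\pi$-periodic with values in $[0,1]$ and mean $\bar\psi$, it follows for $\beta\ge\mu/2$ that

$$\int\psi(\beta\tau)\,dh=\bar\psi+\int(\psi-\tfrac12)(f_\beta-1)\frac{d\phi}{2\pi}\le\bar\psi+\varepsilon.$$

Use $\psi=|\cos|$ with Eq. (7), $\psi=\cos^2$ with Eq. (10), and $\|W\|\le1$ in the directed case. In each class we obtain

$$\operatorname{Re}\langle v,W(i\beta)v\rangle\le(\rho+\varepsilon)\|v\|^2\qquad(\beta\ge\mu/2).\tag{12}$$

If $K_c<\mu$, the onset frequency exceeds $\mu/2$, and Eqs. (5) and (12) give $K_0/K_c\le\rho+\varepsilon$. Otherwise $K_c\ge\mu\ge\pi\gamma\ge K_0/\rho$. This proves the left inequality in

$$\boxed{\frac{K_0}{\rho+\varepsilon}\le\inf K_c\le\frac{K_0}{\rho(1-\varepsilon)},}\tag{13}$$

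where the infimum runs over the class. For comparison, $|\hat h(i\beta)|\le B/\beta$ gives in the same way $K_r\ge\min(\mu,\pi\gamma/\varepsilon)$, which diverges as $\mu\to\infty$.

To prove the right inequality, we first distribute uniform phases among the links and then convert phases into delays. We seek bounded probability densities $q_{ab}(\phi)$, relative to $d\phi/2\pi$, and numbers $v_a\ne0$ such that

$$\sum_{a,b}n_an_bq_{ab}=1,\qquad\int q_{ab}e^{-i\phi}\frac{d\phi}{2\pi}=v_av_b^*,\qquad\sum_an_av_a=0,\tag{14}$$

with $\rho_M=\|v\|^2$ close to $\rho$.

*Symmetric placements.* Equality in Eq. (10) would require the cosine of a uniform phase to be a product of two independent, identically distributed factors. Such factors exist because the logarithm of a beta variable is infinitely divisible, a classical fact [14]. We derive the case needed.

For uniform $\phi$ and $t\ge0$, Euler's product for the gamma function gives

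$$\mathbb E|\cos\phi|^t=\frac{\Gamma(\frac{t+1}2)}{\sqrt\pi\,\Gamma(\frac t2+1)}=\prod_{k\ge0}\frac{(2k+1)(2k+2+t)}{(2k+2)(2k+1+t)}.$$

Inserting $\ln\frac{j}{j+t}=\int_0^\infty(e^{-ty}-1)e^{-jy}\,dy/y$ and summing the geometric series, we find

$$\ln\mathbb E|\cos\phi|^t=\int_0^\infty\frac{e^{-ty}-1}{y(1+e^y)}\,dy.\tag{15}$$

Let $\Lambda$ be the sum of the points of a Poisson process on $(0,\infty)$ with intensity $dy/[2y(1+e^y)]$. It is finite almost surely, since its mean is finite. Put $V=\pm e^{-\Lambda}$, with an independent fair sign. By the Laplace formula for Poisson processes and Eq. (15),

$$\mathbb E|V|^t=(\mathbb E|\cos\phi|^t)^{1/2}.$$

Moments determine a law on $[0,1]$. For an independent copy $V'$, the product $VV'$ therefore has the law of $\cos\phi$. Consequently $\Phi=\pm\arccos(VV')$, with another fair sign, is uniform on the circle. In particular,

$$\mathbb EV^2=1/\sqrt2,\qquad(\mathbb E|V|)^2=2/\pi.$$

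Cut $[-1,1]$ into an even number $M$ of equal intervals $I_a$, discarding any of probability zero. Set $n_a=\mathbb P(V\in I_a)$ and $v_a=\mathbb E[V\mid V\in I_a]$. Let $q_{ab}$ be the density of $\Phi$ conditional on $V\in I_a$ and $V'\in I_b$.

Then $q_{ab}=q_{ba}\le1/(n_an_b)$, and $q_{ab}$ is even in $\phi$. Its first Fourier coefficient is the conditional mean of $VV'$, which is $v_av_b$. Thus Eq. (14) holds. The variance of $V$ within an interval of length $2/M$ is at most $M^{-2}$, so

$$\rho_M\ge1/\sqrt2-M^{-2}.$$

*Balanced placements.* For $M=2$ the same construction gives $q_{ab}=1\pm\operatorname{sgn}\cos\phi$, with the plus sign for $a=b$. It satisfies $\sum_bn_bq_{ab}=1$, and $\rho_2=(\mathbb E|V|)^2=2/\pi$.

*Directed placements.* Here phase lags can be cancelled by shifting each population, as in componentwise time-shift transformations [15]. Take $M\ge2$ equal populations, and let $q_{ab}$ be uniform on the arc of length $2\pi/M$ centred at $2\pi(b-a)/M$. Equation (14) holds with $v_a=\sqrt{\rho_M}\,e^{2\pi ia/M}$ and $\rho_M=(M/\pi)\sin(\pi/M)\to1$.

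In all three cases define

$$h_{ab}(\tau)=h(\tau)\left[1+(1-\varepsilon)\frac{q_{ab}(\mu\tau)-1}{f_\mu(\mu\tau)}\right].\tag{16}$$

These functions are nonnegative because $f_\mu\ge1-\varepsilon$. Under the weight $h(\tau)/f_\mu(\mu\tau)$, the phase $\mu\tau$ is exactly uniform. Hence each $h_{ab}$ has unit mass, and

$$\hat h_{ab}(i\mu)=\hat h(i\mu)+(1-\varepsilon)v_av_b^*.$$

Equation (2), symmetry and balance are inherited from $q_{ab}$. Since $\sum_bn_bv_b=0$, we have $W(i\mu)v=(1-\varepsilon)\rho_Mv$. Equation (5) then holds with $\beta=\mu$ and $K=K_0/[(1-\varepsilon)\rho_M]$. Letting $\rho_M\to\rho$ completes the proof of Eq. (13).

### E. Global stability and coherent states

Delays often allow coherent states to coexist with stable incoherence [1,2,5], so a linear threshold need not limit synchronization. We show that the constants in Eq. (13) do limit it.

*Below the threshold.* Equation (3) gives

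$$\frac{d}{dt}|z_a|^2=-2\gamma|z_a|^2+K(1-|z_a|^2)\operatorname{Re}(z_a^*F_a).$$

Thus $|z_a|<1$ for $t>0$, and after shifting the time origin we may assume this at $t=0$. We use the nonnegative function $L=-\sum_an_a\ln(1-|z_a|^2)$, familiar from the hyperbolic geometry of phase oscillators [16]. Integrating its derivative yields

$$2\gamma\int_0^{t_1}\sum_an_a\frac{|z_a|^2}{1-|z_a|^2}\,dt\le L(0)+K\int_0^{t_1}\operatorname{Re}\langle z,F\rangle\,dt.\tag{17}$$

We bound the last integral in the frequency domain, as in passivity arguments. Let $y=\chi z$, where $\chi(t)$ vanishes outside $[0,t_1]$, equals 1 on $[1,t_1-1]$, and is linear in between. Let $F^y$ be the field generated by $y$, and put $E=\int\|y\|^2dt$.

Replacing $(z,F)$ on $[0,t_1]$ by $(y,F^y)$ alters bounded integrands only on a set of bounded length. We denote the resulting errors, which are bounded independently of $t_1$, by $O(1)$.

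The Fourier transform of $F^y$ is $W(i\beta)\tilde y(\beta)$, so $\int\|F^y\|^2dt\le E$. Equation (3) gives $|\dot z_a-i\mu z_a|\le\gamma|z_a|+K|F_a|$. By Plancherel's identity,

$$\int(\beta-\mu)^2\|\tilde y\|^2\frac{d\beta}{2\pi}=\int\|\dot y-i\mu y\|^2dt\le(\gamma+K)^2E+O(1).$$

Frequencies with $|\beta-\mu|>\mu/2$ therefore carry at most $4(\gamma+K)^2E/\mu^2+O(1)$ of the total $E$. We use $\|W\|\le1$ on these frequencies and Eq. (12) on the others, and obtain

$$\int_0^{t_1}\operatorname{Re}\langle z,F\rangle\,dt\le\tilde\rho\int_0^{t_1}\|z\|^2dt+O(1),\qquad\tilde\rho=\rho+\varepsilon+\frac{4(\gamma+K)^2}{\mu^2}.$$

If $K\tilde\rho<K_0$, Eq. (17) shows that $\int_0^\infty\|z\|^2dt$ is finite. Since $\dot z$ is bounded, $z\to0$.

For general $K$, let $Q$ be the average of $\|z\|^2$ over $[0,t_1]$. Jensen's inequality turns Eq. (17) into $K_0Q/(1-Q)\le K\tilde\rho\,Q+O(1/t_1)$. Hence, **for every placement in the class and every initial history,**

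$$\boxed{z(t)\to0\ \text{ if }K\tilde\rho<K_0,\qquad\limsup_{t_1\to\infty}Q\le\Big(1-\frac{K_0}{K\tilde\rho}\Big)_+.}\tag{18}$$

At fixed $h$, $\gamma$ and $K$, we have $\tilde\rho\to\rho$ as $\mu\to\infty$.

*Above the threshold.* Fix $h$, $\gamma$ and $K>K_0/\rho$. Choose $M$ with $K\rho_M>K_0$, and use the placement (16). Put $x_a=|v_a|$ and $z_a=u_ae^{i\mu t}v_a/x_a$. Then $u$ obeys Eq. (3) without the term $i\mu$, with transfer matrix

$$A_{ab}(\lambda)=\frac{v_a^*v_b}{x_ax_b}W_{ab}(i\mu+\lambda).$$

As $\mu\to\infty$, the difference $h_{ab}(\tau)-h(\tau)q_{ab}(\mu\tau)$ tends to zero in $L^1$. The function $q_{ab}(\mu\tau)e^{-i\mu\tau}$ tends weakly to its mean $v_av_b^*$. Therefore

$$A_{ab}(\lambda)\to\hat h(\lambda)\,x_an_bx_b.\tag{19}$$

These are entire functions, uniformly bounded on compact sets. The convergence is thus locally uniform and includes derivatives. We analyse the limit system first and then return to finite $\mu$.

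In the limit, incoherence has the characteristic equation $\lambda+\gamma=K\rho_M\hat h(\lambda)/2$, which has a positive root. A stationary state $u_a=r_a>0$ satisfies

$$2\gamma r_a=Kx_aR(1-r_a^2),\qquad R=\sum_an_ax_ar_a.$$

The first equation makes $r_a$ increase from 0 to 1 with $R$. For $R>0$, the second becomes

$$1=\frac K{K_0}\sum_an_ax_a^2(1-r_a^2).\tag{20}$$

The right side decreases from $K\rho_M/K_0>1$ to zero, so there is exactly one solution.

Write $u_a=r_a+\xi_a+i\eta_a$. The real and imaginary perturbations decouple, and both have the local damping

$$d_a=\gamma+Kx_aRr_a=\gamma\frac{1+r_a^2}{1-r_a^2}.$$

The characteristic function is $(1-P_-)(1-P_+)\prod_a(\lambda+d_a)^2$, where

$$P_\pm(\lambda)=\frac K2\hat h(\lambda)\sum_an_ax_a^2\frac{1\pm r_a^2}{\lambda+d_a}.$$

Equation (20) gives $P_+(0)=1$ and $P_-(0)<1$. For $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$ we have $|P_\pm(\lambda)|<P_\pm(0)$. Also $P_+'(0)<0$. The only root in the closed right half-plane is therefore a simple zero, due to the common phase shift.

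To continue this state, seek $u=Ue^{i\nu t}$ with $\operatorname{Im}\sum_an_ax_aU_a=0$. This gives $2M+1$ real equations for $(U,\nu)$. Their Jacobian in the limit system is invertible, as we now check on a null vector $(\xi,\eta,\delta\nu)$.

The real part gives $\xi=0$, because $P_-(0)<1$. With $\bar\tau=\int\tau\,dh$, the imaginary part and the phase condition give

$$d_a\eta_a=-\delta\nu\left[r_a+\tfrac K2x_a(1+r_a^2)\bar\tau R\right].$$

The brackets are positive, so $\sum_an_ax_a\eta_a=0$ forces $\delta\nu=0$ and $\eta=0$. By Eq. (19) and the implicit function theorem, a nearby rotating state exists for all large $\mu$.

Its characteristic function converges locally uniformly to the one above. Its roots with $\operatorname{Re}\lambda\ge0$ stay in a fixed bounded set, because $\|A\|\le1$ there. By Hurwitz's theorem there is at most one such root, counted with multiplicity, and it must be the symmetry zero. The same theorem preserves the unstable root of incoherence.

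Thus, **for every $K>K_0/\rho$ and all sufficiently large $\mu$, the class contains a placement with unstable incoherence and a linearly stable coherent state.**

In the balanced case this state consists of two clusters in anti-phase, and Eq. (20) gives the limiting amplitude

$$r^2=1-\pi\gamma/K.$$

This meets the bound (18). In the limit, no balanced placement sustains a larger mean-square coherence, whether its dynamics is steady or not.

### F. Bimodal delays and brain rhythms

We return to the distribution of Ref. [5], $h=p_1\delta_{\tau_1}+p_2\delta_{\tau_2}$, and put $p=\min(p_1,p_2)$. Admissibility means $p_1s(\tau_1)=-p_2s(\tau_2)$. The set $Z(\beta)$ is therefore the segment with endpoints $\pm p(e^{-i\beta\tau_1}-e^{-i\beta\tau_2})$, and

$$K_*=\min_\beta\frac{\sqrt{\gamma^2+(\beta-\mu)^2}}{p\,|\sin[\beta(\tau_2-\tau_1)/2]|}.\tag{21}$$

The minimum runs over the roots of $\gamma\cos\beta\tau_0=(\beta-\mu)\sin\beta\tau_0$, with $\tau_0=(\tau_1+\tau_2)/2$. For $p=1/2$, the optimum among all balanced placements is model A, with the two delays in one order or the other.

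The bounds simplify for narrow frequency distributions, $\gamma\to0$. If $K_0/K_c$ stays bounded away from zero, the onset frequency tends to $\mu$. Upper bounds on $\operatorname{Re}w$ at $\beta=\mu$ then bound the limit of $K_0/K_c$.

Conversely, suppose a continuous eigenvalue has $\operatorname{Re}w(i\mu)>0$. The intermediate value theorem gives a solution $\beta\to\mu$ of $(\beta-\mu)\operatorname{Re}w=\gamma\operatorname{Im}w$. Hence $\liminf K_0/K_c\ge\operatorname{Re}w(i\mu)$.

Put

$$X=p_1\cos\mu\tau_1+p_2\cos\mu\tau_2,\qquad D=|\cos\mu\tau_1-\cos\mu\tau_2|.$$

Then $K_0/K_c\to X_+$ for the random placement, and $K_0/K_c\to\max(X_+,pD)$ for the best balanced one.

An unbalanced placement can do better. Take two populations of size $\sqrt{p/2}$, and a third containing any remaining oscillators. Put the rarer delay on all links inside the first two populations, or on all links between them, and the other delay everywhere else. The vector $(1,-1,0)$ has eigenvalue $\pm\sqrt{p/2}\,(e^{-\lambda\tau_1}-e^{-\lambda\tau_2})$. Together with Sec. III C, this gives, over all symmetric placements,

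$$\max\big(X_+,\sqrt{p/2}\,D\big)-o(1)\le\sup\frac{K_0}{K_c}\le\sqrt{X_+^2+p(1-p)D^2}+o(1).\tag{22}$$

The two sides differ by at most a factor $\sqrt{3-2p}$. They coincide for $p=1/2$ and $X\le0$, where model A is thus asymptotically optimal among all symmetric placements.

As an example, take the connectome estimates of Ref. [5]: $\tau_1=18$ ms, $\tau_2=42$ ms and $p_1=0.7$. For a rhythm of period 42 ms, $X\approx-0.33$ and $D\approx1.90$. As $\gamma\to0$, the ratio $K_c/K_0$ diverges for random placement. It tends to about 1.75 for the best balanced placement, and lies between 1.14 and 1.36 for the best symmetric one.

## IV. Summary

We have determined how far the placement of a fixed set of delays can move the onset of synchronization. For balanced networks, Eq. (9) gives the full answer for every delay distribution. Spatial structure never raises the threshold above the random value, and two populations give all the reduction that is possible.

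For delays spread over many periods, the optimal thresholds are as follows.

| Placement | Lowest $K_c/K_0$ as $\mu\to\infty$ |
|---|---|
| Random | $\infty$ |
| Balanced | $\pi/2$ |
| Symmetric | $\sqrt2$ |
| Directed | $1$ |

The three finite constants separate global decay to incoherence in every network of the class from stable coherence in a suitable one. A broad delay distribution, which suppresses synchronization when placed at random, need therefore cost only a factor $\sqrt2$ in coupling when the delays are symmetric, and this factor cannot be reduced.

The results concern the reduced mean-field equations with equal coupling strengths. For unbalanced symmetric placements of a general distribution we have the bounds (11) and (22), but not the exact optimum. That problem remains open, as does the extension to the heterogeneous weights of a real connectome.
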